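\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\uTr}{\operatorname{\underline{Tr}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The ground state of the critical Gross--Neveu model]{The Fermi sea is the ground state of the critical large-$N$ Gross--Neveu model in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the renormalized mean-field energy of the Gross--Neveu model in $2+1$ dimensions, for periodic fields of arbitrary shape, period and amplitude. At and below the critical coupling, we prove that the free Fermi sea is the unique global minimizer for every temperature and chemical potential. Above the critical coupling, the same holds when the chemical potential exceeds three times the vacuum fermion mass. Hence, in contrast with the model in $1+1$ dimensions, there is no crystal at high density. At positive density, only stability under infinitesimal perturbations was known. The results also cover the chiral versions of the model. They rest on a sharp trace inequality, which comes from the supersymmetry of Dirac operators with scalar potentials.
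\end{abstract}

\maketitle

\section{Introduction and main results}

The Gross--Neveu model \cite{GN} describes $N$ species of massless Dirac fermions with an attractive contact interaction. It is a standard test case for dense quark matter. In the limit $N\to\infty$, its equilibrium states are found by minimizing a mean-field energy over static scalar fields. In one space dimension, the ground state is a crystal at every sufficiently large chemical potential; see Thies and Urlichs \cite{TU} and, for recent developments, \cite{BMRS}. In two space dimensions, the model has a critical coupling at which it is conformally invariant. Its ground state at positive density is expected to be the Fermi sea of the free fermions. The same is expected at every coupling if the density is high enough.

The evidence for this has been of three kinds. First, the energy has been minimized among constant fields \cite{Kl,RWP}. The description of the large-charge sector of the conformal theory by a Fermi sphere \cite{DHKMOR} is obtained in this way. Second, the best constant field is stable under infinitesimal perturbations, as shown by Buballa, Kurth, Wagner and Winstel \cite{BKWW} and extended to other models and dimensions in \cite{PW,KP}. Third, numerical studies of fields that vary in one direction have found no better state in the continuum limit \cite{Na,BKWW}. None of this excludes a field of finite amplitude with lower energy. The authors of \cite{BKWW} stress this point, and they describe the full minimization as an unsolved problem (Sections 3 and 3.2 there). We solve it at and below the critical coupling, and at high density for all couplings. To our knowledge, these are the first global minimality results for this model at positive density.

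Our starting point is an idea of Le Treust \cite{LT}, who studied hadron bag models. He used the supersymmetry of Dirac operators with scalar potentials \cite[Chapter 5]{Th} to turn a strongly indefinite problem into a minimization over the field alone. Here the Dirac sea and infinitely many valence levels are filled. A chemical potential destroys the supersymmetry of the full operator, but the potential remains a supercharge for a second involution. We combine this fact with the inequality of Bach, Barbaroux, Helffer and Siedentop \cite{BBHS} for differences of projections. That inequality was used at positive density by Frank, Lewin, Lieb and Seiringer \cite{FLLS}, who obtained Lieb--Thirring bounds for Schr\"odinger operators. Such bounds hold up to a constant factor. In our problem the factor matters, since the energy is a difference of two divergent terms. Supersymmetry yields a bound that is exact on the divergent part and small enough on the rest.

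\subsection{The model}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $D=-i(\sigma_1\partial_1+\sigma_2\partial_2)$, and fix $n\geq1$. A \emph{field} is a bounded function $\Phi:\R^2\to M_n(\C)$, periodic with respect to some lattice $\mathcal Z$, such that
\[
\Phi(x)=\sum_{k\in\mathcal Z^*}\Phi_ke^{ik\cdot x},\qquad \sum_{k\in\mathcal Z^*}|k|\,|\Phi_k|^2<\infty .
\]
The lattice is arbitrary, and $\mathcal Z^*$ is its dual. We write $|\Phi_k|^2=\operatorname{tr}\Phi_k^*\Phi_k$ and $\langle|\Phi|^2\rangle=\sum_k|\Phi_k|^2$. We denote by $\|\Phi\|_\infty$ the essential supremum of the operator norm of $\Phi$. The Dirac operator is
\[
H_\Phi=H_0+V,\qquad H_0=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\qquad V=\begin{pmatrix}0&\Phi^*\\ \Phi&0\end{pmatrix}.
\]
It acts on two copies of $L^2(\R^2,\C^2\otimes\C^n)$, with $D$ acting on the factor $\C^2$ and $\Phi$ on the factor $\C^n$.

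\begin{remark}
For $n=1$ and $\Phi=\phi$ real, $H_\Phi$ is $-i\alpha\cdot\nabla+\beta\phi$ in the Weyl representation. This is the Gross--Neveu model with four-component spinors. The two-component model has half its energy \cite[Section 2.3]{BKWW}. A complex field gives the chiral, or Nambu--Jona-Lasinio, model. Traceless Hermitian fields with $n=2$ give the chiral Heisenberg model. Our bounds hold for all matrix fields, and so for each of these models.
\end{remark}

\subsection{Variational formulation}

Let $B$ be a bounded fundamental domain of $\mathcal Z^*$. For $\xi\in B$, let $H_\Phi(\xi)$ be the Bloch fiber acting on $\ell^2(\xi+\mathcal Z^*,\C^{4n})$. The trace per unit area is
\[
\uTr f(H_\Phi)=\frac1{4\pi^2}\int_B\Tr f(H_\Phi(\xi))\,d\xi .
\]
For a temperature $T\geq0$ and a chemical potential $\mu\geq0$, set
\[
F_{T,\mu}(E)=T\log\Big(2\cosh\frac ET+2\cosh\frac\mu T\Big),\qquad F_{0,\mu}(E)=\max\{|E|,\mu\}.
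\]
A pair of fermion levels $\pm E$ contributes $-F_{T,\mu}(E)$ to the grand potential. As in \cite{BKWW,GHLS}, we regularize the Dirac sea by the Pauli--Villars method:
\[
F^\Lambda_{T,\mu}(E)=F_{T,\mu}(E)-2\sqrt{E^2+\Lambda^2}+\sqrt{E^2+2\Lambda^2}=O(|E|^{-3}).
\]
The mean-field grand potential per unit area, relative to the free Fermi sea, is
\begin{equation}\label{eq:def}
\Omega^\Lambda_{T,\mu}(\Phi)=\frac{(2-\sqrt2)\Lambda-M}{2\pi}\langle|\Phi|^2\rangle
-\frac12\uTr F^\Lambda_{T,\mu}(H_\Phi)+\frac12\uTr F^\Lambda_{T,\mu}(H_0).
\end{equation}
The coefficient of the first term is the inverse of the bare coupling. The parameter $M\in\R$ measures its distance from the critical value.

\begin{proposition}\label{prop:limit}
For every field $\Phi$, the limit $\Omega_{T,\mu}(\Phi)=\lim_{\Lambda\to\infty}\Omega^\Lambda_{T,\mu}(\Phi)$ exists and is finite.
\end{proposition}

The problem is to minimize $\Omega_{T,\mu}$ over all fields. By definition, $\Omega_{T,\mu}(0)=0$. If $\Phi$ is constant with singular values $\phi_1,\dots,\phi_n$, the bands are $\pm(|p|^2+\phi_j^2)^{1/2}$, each with multiplicity two. Integration in $p$ gives
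\begin{equation}\label{eq:const}
\Omega_{T,\mu}(\Phi)=\frac1\pi\sum_{j=1}^n\int_0^{\phi_j}\big(F_{T,\mu}(E)-M\big)E\,dE .
\end{equation}
Thus $M=0$ is the critical coupling, and for $M>0$ the fermions have mass $M$ in the vacuum. Set
\[
\theta=F_{T,\mu}(0)\geq\max\{\mu,\ T\log4\}.
\]
By \eqref{eq:const}, the zero field is the best constant field if and only if $\theta\geq M$.

\subsection{Global minimality of the Fermi sea}

For $k\in\R^2$ and $h=|k|/2$, define
\[
\Pi_{0,\mu}(k)=\begin{cases}\mu&\text{if }h\leq\mu,\\ \mu+h\arccos(\mu/h)&\text{if }h>\mu.\end{cases}
\]
For $T>0$, define
\[
\Pi_{T,\mu}(k)=\int_\R\Pi_{0,|s|}(k)\,\rho_T(s-\mu)\,ds,\qquad \rho_T(s)=\frac1{4T\cosh^2(s/2T)}.
\]
The stability analysis of \cite{BKWW} at $\Phi=0$ concerns the quadratic form $\frac1{2\pi}\sum_k(\Pi_{T,\mu}(k)-M)|\Phi_k|^2$. Our main result says that, at the critical coupling, the full energy is at least one third of this form.

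\begin{theorem}\label{thm:main}
Let $M\in\R$, $T\geq0$ and $\mu\geq0$. Every field $\Phi$ satisfies
\begin{equation}\label{eq:main}
\Omega_{T,\mu}(\Phi)\geq\frac1{2\pi}\sum_{k\in\mathcal Z^*}\Big(\frac13\Pi_{T,\mu}(k)-M\Big)|\Phi_k|^2 .
\end{equation}
Moreover, $\Pi_{T,\mu}(k)\geq\max\{\theta,|k|/2\}$.
\end{theorem}

\begin{corollary}\label{cor:phases}
The zero field is the unique minimizer of $\Omega_{T,\mu}$ in each of the following cases:
\begin{enumerate}
\item $M\leq0$, for all $T\geq0$ and $\mu\geq0$;
\item $M>0$ and $\theta>3M$, in particular if $\mu>3M$ or $T>3M/\log4$.
\end{enumerate}
\end{corollary}

By \eqref{eq:const}, the condition $M\leq0$ in the first case is optimal. The second case confines any inhomogeneous phase to a bounded part of the $(T,\mu)$-plane.

There is also a version at fixed density, in which the lowest positive levels are filled as in a bag model. For $s>0$ and $\varrho>0$, set
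\begin{gather*}
\lambda_\Phi(s)=\inf\Big\{\lambda\geq0:\ \tfrac12\uTr\one(|H_\Phi|\leq\lambda)\geq s\Big\},\\
\mathcal E_\varrho(\Phi)=\Omega_{0,0}(\Phi)+\int_0^\varrho\lambda_\Phi(s)\,ds .
\end{gather*}

\begin{corollary}\label{cor:density}
Let $\varrho>0$ and $\mu=(2\pi\varrho/n)^{1/2}$. Every field satisfies
\[
\mathcal E_\varrho(\Phi)\geq\mathcal E_\varrho(0)+\frac{\mu-3M}{6\pi}\langle|\Phi|^2\rangle,\qquad \mathcal E_\varrho(0)=\frac23\Big(\frac{2\pi}n\Big)^{1/2}\varrho^{3/2}.
\]
In particular, at the critical coupling the Fermi sea is the unique ground state at every density.
\end{corollary}

When $\mu/T$ is small, a concavity argument like that of Kennedy and Lieb \cite{KL} gives the exact threshold.

\begin{proposition}\label{prop:hot}
If $T>0$ and $\cosh(\mu/T)\leq2$, then $\Omega_{T,\mu}(\Phi)\geq\frac{\theta-M}{2\pi}\langle|\Phi|^2\rangle$ for every field. In this range, the zero field is a global minimizer if and only if $\theta\geq M$.
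\end{proposition}

\begin{remark}
The constant $1/3$ is not optimal, but by \eqref{eq:const} it cannot be replaced by a number larger than $1$. We do not determine the minimizers in the bounded region left by Corollary \ref{cor:phases} and Proposition \ref{prop:hot} when $M>0$. All our statements concern the mean-field energy, that is, the leading order in $1/N$.
\end{remark}

Section \ref{sec:susy} contains the trace inequality, which is the heart of the argument. The momentum integrals that it produces are estimated in Section \ref{sec:aux}. We remove the cutoffs in Section \ref{sec:ren} and prove the main results in Section \ref{sec:proofs}.

\section{Supersymmetry and a trace inequality}\label{sec:susy}

Following \cite[Chapter 5]{Th}, we call a self-adjoint operator a supercharge for a unitary involution if the two anticommute. We use two involutions:
\[
\tau=\begin{pmatrix}\sigma_3&0\\0&-\sigma_3\end{pmatrix},\qquad\gamma_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
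\]
The operator $H_\Phi$ is a supercharge for $\tau$, so its spectrum is symmetric about $0$. This fails for $H_\Phi-\mu$. However, $V$ is a supercharge for $\gamma_5$, and $H_0-\mu$ commutes with $\gamma_5$. The next theorem applies to this situation. For real numbers $a,b$, not both zero, let
\[
K(a,b)=\frac1{|a|+|b|+2\sqrt{(ab)_+}}.
\]

\begin{theorem}\label{thm:trace}
Let $\mathcal H_1,\mathcal H_2$ be finite-dimensional Hilbert spaces, and let $A=A_1\oplus A_2$ be self-adjoint and invertible. Let $V$ be a supercharge for $\gamma_5=1\oplus(-1)$. Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $A_1$ and $A_2$, with eigenvalues $a_i$ and $b_j$, and set $V_{ij}=\langle u_i,Vv_j\rangle$. Then
\[
\frac12\Tr\big(|A+V|-|A|\big)\leq\sum_{i,j}K(a_i,b_j)|V_{ij}|^2 .
\]
\end{theorem}

\begin{proof}
Let $P=\one(A<0)$, $P'=\one(A+V<0)$ and $Q=P'-P$. Since $V$ anticommutes with $\gamma_5$ and $P$ commutes with it, $\Tr V=\Tr VP=0$. From $|A|=A-2AP$ and the analogous formula for $A+V$, we obtain
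\begin{equation}\label{eq:Q}
\frac12\Tr\big(|A+V|-|A|\big)=-\Tr AQ-\Tr VQ .
\end{equation}
Because $P$ and $P'$ are projections, we have, as in \cite{BBHS},
\begin{equation}\label{eq:Q2}
Q^2=(1-P)Q(1-P)-PQP .
\end{equation}
Index the joint basis $(u_i)\cup(v_j)$ by $\alpha$. Let $\lambda_\alpha$ and $\epsilon_\alpha=\pm1$ be the corresponding eigenvalues of $A$ and $\gamma_5$. By \eqref{eq:Q2},
\[
\Tr AQ=\Tr|A|Q^2=\sum_{\alpha,\beta}\frac{|\lambda_\alpha|+|\lambda_\beta|}2|Q_{\alpha\beta}|^2 .
\]

The matrices $Y=|A|^{1/4}Q^2|A|^{1/4}$ and $\gamma_5Y\gamma_5$ are non-negative, so the trace of their product is non-negative. By \eqref{eq:Q2}, the entry $(Q^2)_{\alpha\beta}$ equals $\pm Q_{\alpha\beta}$ if $\lambda_\alpha\lambda_\beta>0$, and it vanishes otherwise. Hence
\[
0\leq\Tr Y\gamma_5Y\gamma_5=\sum_{\alpha,\beta}\epsilon_\alpha\epsilon_\beta\sqrt{(\lambda_\alpha\lambda_\beta)_+}\,|Q_{\alpha\beta}|^2 .
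\]
Subtracting this quantity from $\Tr AQ$ gives
\[
\Tr AQ\geq\sum_{\alpha,\beta}\Big(\frac{|\lambda_\alpha|+|\lambda_\beta|}2-\epsilon_\alpha\epsilon_\beta\sqrt{(\lambda_\alpha\lambda_\beta)_+}\Big)|Q_{\alpha\beta}|^2 .
\]
The terms with $\epsilon_\alpha=\epsilon_\beta$ are non-negative. The other terms add up to $\sum_{i,j}|Q_{ij}|^2/K(a_i,b_j)$, where $Q_{ij}=\langle u_i,Qv_j\rangle$. Therefore \eqref{eq:Q} is at most
\[
\sum_{i,j}\Big(2|V_{ij}||Q_{ij}|-\frac{|Q_{ij}|^2}{K(a_i,b_j)}\Big)\leq\sum_{i,j}K(a_i,b_j)|V_{ij}|^2 .\qedhere
\]
\end{proof}

\begin{remark}
No value of $K$ can be lowered, as $2\times2$ matrices show. If $ab<0$, then $K(a,b)$ is the coefficient given by second-order perturbation theory. If $ab>0$, equality holds when $|V_{11}|^2=\sqrt{ab}/K(a,b)$. Without the matrix $Y$, the proof would give the weight $1/(|a|+|b|)$, which is up to twice as large.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

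Fix $k\in\R^2$. Write $h=|k|/2$ and $q=p+k$, and let $\vartheta$ be the angle between $p$ and $q$. For a function $G$ of two real variables, set
\begin{gather*}
\{G\}(p)=\sum_{s,s'=\pm1}\frac{1-ss'\cos\vartheta}2\,G(s|p|,s'|q|),\\
[G]^R_k=\frac1{2\pi}\int_{|p|,|q|\leq R}\{G\}(p)\,dp .
\end{gather*}
We write $[G]_k$ for the same integral over all of $\R^2$. If $k=0$ and $G$ is symmetric, then
\begin{equation}\label{eq:k0}
[G]_0=2\int_0^\infty G(r,-r)\,r\,dr .
\end{equation}

If $k\neq0$, we use the elliptic coordinates $\xi_\pm=(|p|\pm|q|)/2$. They cover the set $|\xi_-|<h<\xi_+$ twice, and
\begin{equation}\label{eq:ell}
dp=\frac{2|p||q|\,d\xi_+\,d\xi_-}{\sqrt{(\xi_+^2-h^2)(h^2-\xi_-^2)}},\qquad |p||q|\,\frac{1\pm\cos\vartheta}2=|\xi_\pm^2-h^2| ,
\end{equation}
where the factor $2$ in $dp$ accounts for the two sheets. In the variables $x=(s|p|+s'|q|)/2$ and $y=(s|p|-s'|q|)/2$, this gives
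\begin{equation}\label{eq:xy}
[G]_k=\frac1\pi\iint_{\Sigma}\sqrt{\frac{|y^2-h^2|}{|x^2-h^2|}}\;G(x+y,x-y)\,dx\,dy ,
\end{equation}
where $\Sigma=\{|y|<h<|x|\}\cup\{|x|<h<|y|\}$.

We split $K(e-\mu,e'-\mu)=L_\mu(e,e')+S_\mu(e,e')$. Here $L_\mu$ is the restriction to pairs of levels on opposite sides of $\mu$, and $S_\mu$ is the restriction to pairs on the same side. For $m\geq0$, we also set
\[
W_m(e,e')=\frac1{2\pi}\int_\R\frac{\nu^2-ee'}{(e^2+\nu^2)(e'^2+\nu^2)}\,d\omega,\qquad\nu=\sqrt{m^2+\omega^2}.
\]
We shall use the formula $\frac1\pi\int_\R\frac{d\omega}{(a^2+\omega^2)(b^2+\omega^2)}=\frac1{ab(a+b)}$ for $a,b>0$. It implies in particular that $W_0=L_0$.

The first two lemmas are standard one-loop computations (compare \cite[Section 3.3]{BKWW}). We include the proofs because we need bounds on the absolute values of the integrands.

\begin{lemma}\label{lem:W}
Let $E_p=(|p|^2+m^2)^{1/2}$. Then
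\begin{equation}\label{eq:W}
\{W_m\}(p)=\frac1{2E_p}+\frac1{2E_q}-\frac{2h^2}{E_pE_q(E_p+E_q)} .
\end{equation}
Let $I_m(k)$ be $\frac1{2\pi}$ times the integral of the last fraction. Then $I_m(k)$ decreases from $I_0(k)=\pi h/2$ to $0$ as $m\to\infty$. Moreover,
\[
[W_0-2W_\Lambda+W_{\sqrt2\Lambda}]_k=(2-\sqrt2)\Lambda-\frac{\pi h}2+2I_\Lambda(k)-I_{\sqrt2\Lambda}(k),
\]
and the integrand on the left has $L^1$ norm at most $C(\Lambda+h)$.
\end{lemma}

\begin{proof}
Summing the numerator of $W_m$ over $s,s'$ gives
\[
2(\nu^2+p\cdot q)=(|p|^2+\nu^2)+(|q|^2+\nu^2)-4h^2 .
\]
Integration in $\omega$ yields \eqref{eq:W}. For $h>0$, \eqref{eq:ell} gives
\[
I_0(k)=h^2\int_h^\infty\frac{d\xi_+}{\xi_+\sqrt{\xi_+^2-h^2}}=\frac{\pi h}2 ,
\]
and $I_m(k)\downarrow0$ by dominated convergence. Finally, the function
\[
|p|^{-1}-2(|p|^2+\Lambda^2)^{-1/2}+(|p|^2+2\Lambda^2)^{-1/2}
\]
is non-negative by convexity, and its integral is $2\pi(2-\sqrt2)\Lambda$.
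\end{proof}

\begin{lemma}\label{lem:L}
We have $[L_\mu-L_0]_k=\pi h/2-\Pi_{0,\mu}(k)$ and $[\,|L_\mu-L_0|\,]_k\leq\mu+\pi h/2$.
\end{lemma}

\begin{proof}
For $k=0$, use \eqref{eq:k0}. Assume $h>0$. With $\chi=\one_{(0,\mu)}$, we have almost everywhere
\[
(L_\mu-L_0)(e,e')=\frac{\chi(e')-\chi(e)}{e-e'}.
\]
In the variables of \eqref{eq:xy}, this function is negative only if $|x|<h<|y|<|x-\mu|$, and there it equals $-1/(2|y|)$. Since $|x-\mu|\leq h+\mu$ on this set, $[(L_\mu-L_0)_-]_k\leq\mu$.

Let $G_\varepsilon$ be $L_\mu-L_0$ multiplied by $(e-e')^2/((e-e')^2+\varepsilon^2)$. Monotone convergence, applied to the positive and negative parts, shows that $[G_\varepsilon]_k\to[L_\mu-L_0]_k$ as $\varepsilon\downarrow0$. The terms of $G_\varepsilon$ containing $\chi(e)$ and $\chi(e')$ contribute equally, by the substitution $(p,s,s')\mapsto(-q,s',s)$. With $r=|p|$ and $z=r+i\varepsilon$, summation over $s'$ gives
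\[
[G_\varepsilon]_k=-\frac1\pi\operatorname{Re}\int_{r<\mu}\frac{z-|q|\cos\vartheta}{z^2-|q|^2}\,dp .
\]
Let $\varphi$ be the angle between $p$ and $k$, and let $h_\varepsilon^2=h^2+\varepsilon^2/4$. The integrand equals
\[
\frac1{2r}\Big(1-\frac{4h_\varepsilon^2}{4rh\cos\varphi+4h_\varepsilon^2-2i\varepsilon r}\Big).
\]
The mean of the last fraction over $\varphi$ is $h_\varepsilon(h_\varepsilon^2-r^2-i\varepsilon r)^{-1/2}$. This function is bounded in $L^{3/2}(0,\mu)$ as $\varepsilon\downarrow0$. Its real part tends to $h(h^2-r^2)^{-1/2}$ for $r<h$ and to $0$ for $r>h$. Therefore
\[
[L_\mu-L_0]_k=-\mu+h\arcsin\min\{1,\mu/h\}=\frac{\pi h}2-\Pi_{0,\mu}(k).
\]
It follows that the positive part contributes at most $\pi h/2$.
\end{proof}

The term $S_\mu$ does not appear in perturbation theory. It is the price of a bound valid at all amplitudes, and the next lemma shows that this price is small enough.

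\begin{lemma}\label{lem:S}
For all $k\in\R^2$ and $\mu\geq0$, we have $[S_\mu]_k\leq\frac23\Pi_{0,\mu}(k)$ and $\Pi_{0,\mu}(k)\geq\max\{\mu,h\}$.
\end{lemma}

\begin{proof}
For $k=0$, formula \eqref{eq:k0} gives
\[
[S_\mu]_0=\int_0^\mu\frac{r\,dr}{\mu+\sqrt{\mu^2-r^2}}=(1-\log2)\mu\leq\frac23\mu .
\]
For $k\neq0$, we may assume by homogeneity that $h=1$. Write $\Pi=\Pi_{0,\mu}(k)$ and $\bar\mu=\max\{1,\mu\}$. On $[0,1]$, the function $\mu\mapsto\Pi$ is concave, with end values $\pi/2$ and $1$. Hence $\Pi\geq\bar\mu$, which is the second assertion.

With $t=|x-\mu|$, we have
\[
S_\mu(x+y,x-y)=\frac{\one(|y|<t)}{2\big(t+\sqrt{t^2-y^2}\big)} .
\]
So \eqref{eq:xy} gives $[S_\mu]_k=J_1+J_2$, where
\begin{align*}
J_1&=\frac12\int_{|x|>1}\frac{f(|x-\mu|)}{\sqrt{x^2-1}}\,dx,&
f(t)&=\frac2\pi\int_0^{\min\{1,t\}}\frac{\sqrt{1-y^2}}{t+\sqrt{t^2-y^2}}\,dy,\\
J_2&=\frac1\pi\int_{-1}^1\frac{g(|x-\mu|)}{\sqrt{1-x^2}}\,dx,&
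g(t)&=\int_1^{\max\{1,t\}}\frac{\sqrt{y^2-1}}{t+\sqrt{t^2-y^2}}\,dy .
\end{align*}

\emph{Estimate of $J_1$.} Bounding the numerator by $1$, we find for all $t>0$
\[
f(t)\leq\frac2\pi\int_0^{\pi/2}\frac{\cos\varphi}{1+\cos\varphi}\,d\varphi=1-\frac2\pi=:\alpha_0 .
\]
For $t\geq1$, the denominator is at least $t(1+\sqrt{1-y^2})$, so
\[
t\,f(t)\leq\frac2\pi\int_0^{\pi/2}\frac{\cos^2\varphi}{1+\cos\varphi}\,d\varphi=\frac4\pi-1=:\alpha_1 .
\]
We use the first bound for $1<x<\bar\mu+1$ and the second bound elsewhere. The resulting integrals are
\begin{align*}
\int_1^{\bar\mu+1}\frac{dx}{\sqrt{x^2-1}}&\leq\log(2+\sqrt3)+\frac{\bar\mu-1}{\sqrt3},\\
\int_{\bar\mu+1}^\infty\frac{dx}{(x-\mu)\sqrt{x^2-1}}&\leq\int_1^\infty\frac{ds}{s\sqrt{s^2+2s}}=\sqrt3-1,\\
\int_{-\infty}^{-1}\frac{dx}{(\mu-x)\sqrt{x^2-1}}&=:j(\mu).
\end{align*}
The function $j$ is convex and decreasing, with $j(0)=\pi/2$ and $j(1)=1$. Thus $j\leq1$ for $\mu\geq1$. For $\mu\leq1$, it lies below its chord, and so below $\Pi$. In both cases $j-1\leq\Pi-\bar\mu$. We conclude that
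\[
J_1\leq\frac{\alpha_0\log(2+\sqrt3)+\sqrt3\,\alpha_1}2+\frac{\alpha_0}{2\sqrt3}(\bar\mu-1)+\frac{\alpha_1}2(\Pi-\bar\mu).
\]

\emph{Estimate of $J_2$.} Let $t>1$ and $r=\sqrt{1-t^{-2}}$. For $1\leq y\leq t$, we have $\sqrt{y^2-1}\leq ry$. We substitute $w=\sqrt{t^2-y^2}$ and use $\log(1+r)\geq2r/(2+r)$ to get
\[
g(t)\leq r\int_0^{rt}\frac{w\,dw}{t+w}=rt\big(r-\log(1+r)\big)\leq\frac{tr^3}{2+r}.
\]
Now $tr^2=(t-1)(1+\sqrt{1-r^2})$, and $2r(1+\sqrt{1-r^2})\leq2r+1\leq2+r$. Hence $g(t)\leq\frac12(t-1)_+$ for all $t$. For $|x|<1$, we have $(|x-\mu|-1)_+\leq\bar\mu-1+\max\{-x,0\}$. Therefore
\[
J_2\leq\frac1{2\pi}+\frac12(\bar\mu-1).
\]

\emph{Conclusion.} We have $\alpha_0<0.364$, $\alpha_1<0.274$ and $\log(2+\sqrt3)<1.32$. Adding the two estimates gives
\[
[S_\mu]_k\leq0.64+0.61\,(\bar\mu-1)+0.14\,(\Pi-\bar\mu)\leq\frac23\Pi .\qedhere
\]
\end{proof}

\section{Removal of the cutoffs}\label{sec:ren}

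To apply Theorem \ref{thm:trace}, we truncate the Bloch fibers to finite matrices. A momentum truncation is not a harmless regularization by itself, so we remove it before letting $\Lambda\to\infty$.

Fix a field $\Phi$. Let $P_R$ be the projection onto the momenta $|p|\leq R$. Let $H^R_\Phi(\xi)=H_0^R(\xi)+V^R$ be the compression of $H_\Phi(\xi)$ to the range of $P_R$. Both $\tau$ and $\gamma_5$ commute with $P_R$, so the compressions keep the symmetries described in Section \ref{sec:susy}. For a continuous function $f$, set
\[
\mathcal G^R(f)=\frac1{8\pi^2}\int_B\Tr\big(f(H^R_\Phi(\xi))-f(H_0^R(\xi))\big)\,d\xi .
\]

Let $\chi_s(p)\in\C^2$ be a unit eigenvector of $\sigma_1p_1+\sigma_2p_2$ with eigenvalue $s|p|$. The upper block of $H_0$ has eigenvalue $s|p|$ on $\chi_s(p)$. The lower block has eigenvalue $s'|q|$ on $\chi_{-s'}(q)$. Moreover,
\[
|\langle\chi_s(p),\chi_{-s'}(q)\rangle|^2=\frac{1-ss'\cos\vartheta}2 .
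\]
Denote by $e_i$ and $e'_j$ the eigenvalues of the two blocks of $H_0^R(\xi)$, and by $V_{ij}$ the entries of $V^R$ between these eigenvectors. Whenever the integrals converge, we then have
\begin{equation}\label{eq:bloch}
\frac1{4\pi^2}\int_B\sum_{i,j}G(e_i,e'_j)|V_{ij}|^2\,d\xi=\frac1{2\pi}\sum_k|\Phi_k|^2\,[G]^R_k .
\end{equation}

\begin{lemma}\label{lem:galerkin}
If $f$ is even and continuous, and $|f(E)|\leq C(1+|E|)^{-3}$, then
\[
\lim_{R\to\infty}\mathcal G^R(f)=\frac12\uTr f(H_\Phi)-\frac12\uTr f(H_0).
\]
\end{lemma}

\begin{proof}
On the whole fiber, let $\widetilde H^R=H_0(\xi)+P_RVP_R$. The integrand of $\mathcal G^R(f)$ equals $\Tr f(\widetilde H^R)-\Tr f(H_0(\xi))$. The operator $H_0(\xi)$ has compact resolvent, and $P_RVP_R\to V$ strongly. Hence $\widetilde H^R\to H_\Phi(\xi)$ in the norm resolvent sense, and the ordered eigenvalues of $|\widetilde H^R|$ converge to those of $|H_\Phi(\xi)|$.

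By the min-max principle, the $j$-th eigenvalue of $|\widetilde H^R|$ is at least that of $|H_0(\xi)|$ minus $\|\Phi\|_\infty$. It is therefore at least $c\sqrt j-C$, uniformly in $R$ and $\xi\in B$. Dominated convergence in $j$ and $\xi$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $f_m(E)=\sqrt{E^2+m^2}$, where $m>0$ and $m\geq2\|\Phi\|_\infty$. For every $R$,
\[
\Big|\mathcal G^R(f_m)-\frac1{2\pi}\sum_k|\Phi_k|^2[W_m]^R_k\Big|\leq\frac{n\|\Phi\|_\infty^4}m .
\]
\end{lemma}

\begin{proof}
Let $\nu=\sqrt{m^2+\omega^2}$ and $X=(H_0^R(\xi)-i\nu)^{-1}V^R$. The identity
\[
\sqrt a-\sqrt b=\frac1{2\pi}\int_\R\log\frac{a+\omega^2}{b+\omega^2}\,d\omega
\]
gives
\[
\frac12\Tr\big(f_m(H_\Phi^R(\xi))-f_m(H_0^R(\xi))\big)=\frac1{2\pi}\int_\R\log|\det(1+X)|\,d\omega .
\]
We have $\|X\|\leq1/2$. Since $\gamma_5X\gamma_5=-X$, the odd powers of $X$ have zero trace. Expanding the logarithm, we get
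\[
\Big|\log|\det(1+X)|+\frac12\operatorname{Re}\Tr X^2\Big|\leq\frac13\Tr|X|^4\leq\frac{\|\Phi\|_\infty^4}3\Tr\big(H_0(\xi)^2+\nu^2\big)^{-2}.
\]
The term $-\frac1{4\pi}\int\operatorname{Re}\Tr X^2\,d\omega$ equals $\sum_{i,j}W_m(e_i,e'_j)|V_{ij}|^2$, to which we apply \eqref{eq:bloch}. For the remainder, use $\uTr(H_0^2+\nu^2)^{-2}=n/(\pi\nu^2)$ and $\int_\R\nu^{-2}d\omega=\pi/m$.
\end{proof}

We now define a quantity that does not depend on $\Lambda$:
\[
\mathcal N^R_{T,\mu}=\mathcal G^R(F_{T,\mu})-\frac1{2\pi}\sum_k|\Phi_k|^2[W_0]^R_k .
\]
The following statement contains Proposition \ref{prop:limit}.

\begin{proposition}\label{prop:ren}
The limits $\mathcal N_{T,\mu}=\lim_{R\to\infty}\mathcal N^R_{T,\mu}$ and $\Omega_{T,\mu}(\Phi)$ exist and are finite. They satisfy
\begin{equation}\label{eq:ren}
\Omega_{T,\mu}(\Phi)=\frac1{2\pi}\sum_k\Big(\frac{\pi|k|}4-M\Big)|\Phi_k|^2-\mathcal N_{T,\mu}.
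\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:heavy}, for large $\Lambda$ and uniformly in $R$,
\[
\mathcal G^R(F^\Lambda_{T,\mu})=\mathcal N^R_{T,\mu}+\frac1{2\pi}\sum_k|\Phi_k|^2\,[W_0-2W_\Lambda+W_{\sqrt2\Lambda}]^R_k+O(\Lambda^{-1}).
\]
Let $R\to\infty$. The left side converges by Lemma \ref{lem:galerkin}. The sum converges by Lemma \ref{lem:W} and dominated convergence, since $\sum_k(1+|k|)|\Phi_k|^2<\infty$. So $\mathcal N^R_{T,\mu}$ stays bounded, and its upper and lower limits differ by $O(\Lambda^{-1})$. As $\Lambda$ is arbitrary, they coincide. Inserting the result in \eqref{eq:def}, we obtain
\[
\Omega^\Lambda_{T,\mu}(\Phi)=\frac1{2\pi}\sum_k\Big(\frac{\pi|k|}4-M-2I_\Lambda(k)+I_{\sqrt2\Lambda}(k)\Big)|\Phi_k|^2-\mathcal N_{T,\mu}+O(\Lambda^{-1}).
\]
Since $0\leq I_m(k)\leq\pi|k|/4$ and $I_m(k)\to0$, we may let $\Lambda\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}\begin{proof}[Proof of Theorem \ref{thm:main}]
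We start with $T=0$. The matrix $H^R_\Phi(\xi)$ is a supercharge for $\tau$, and $F_{0,\mu}(E)=\frac12(|E-\mu|+|E+\mu|)$. Hence
\[
\Tr F_{0,\mu}(H^R_\Phi(\xi))=\Tr|H^R_\Phi(\xi)-\mu| ,
\]
and the same holds for $\Phi=0$. For almost every $\xi$, the matrix $A=H_0^R(\xi)-\mu$ is invertible. We apply Theorem \ref{thm:trace} to $A$ and $V^R$, and then use \eqref{eq:bloch} and $W_0=L_0$. This gives
\begin{equation}\label{eq:NR}
\mathcal N^R_{0,\mu}\leq\frac1{2\pi}\sum_k|\Phi_k|^2\,[L_\mu-L_0+S_\mu]^R_k .
\end{equation}
By Lemmas \ref{lem:L} and \ref{lem:S}, the bracket is bounded in modulus by $C(\mu+|k|)$, uniformly in $R$. Its limit as $R\to\infty$ is at most
\[
\frac{\pi|k|}4-\Pi_{0,\mu}(k)+\frac23\Pi_{0,\mu}(k).
\]
Dominated convergence and \eqref{eq:ren} give \eqref{eq:main}.

For $T>0$, we average over the chemical potential, a device that goes back to Maldague \cite{Ma}. The function $\rho_T$ is an even probability density, and
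\[
\int_\R|a-s|\,\rho_T(s)\,ds=2T\log\Big(2\cosh\frac a{2T}\Big).
\]
Indeed, both sides have second derivative $2\rho_T(a)$ and equal $|a|+o(1)$ at infinity. It follows that
\begin{equation}\label{eq:avg}
F_{T,\mu}(E)=\int_\R F_{0,|s|}(E)\,\rho_T(s-\mu)\,ds .
\end{equation}
Hence $\mathcal N^R_{T,\mu}$ is the same average of $\mathcal N^R_{0,|s|}$. We average \eqref{eq:NR} and let $R\to\infty$, using dominated convergence in $k$ and $s$. This proves \eqref{eq:main} for $T>0$.

Finally, $\Pi_{0,|s|}(k)\geq\max\{|s|,|k|/2\}$ by Lemma \ref{lem:S}. Averaging, and using \eqref{eq:avg} at $E=0$, we obtain $\Pi_{T,\mu}(k)\geq\max\{\theta,|k|/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phases}]
In both cases, every coefficient in \eqref{eq:main} is positive, except that of $k=0$ when $M=T=\mu=0$. In that situation, a field with $\Omega_{0,0}(\Phi)\leq0$ must be constant. It then vanishes by \eqref{eq:const}.
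\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
By the definition of $\lambda_\Phi$,
\[
\int_0^\varrho\big(\mu-\lambda_\Phi(s)\big)\,ds\leq\int_0^\infty\big(\mu-\lambda_\Phi(s)\big)_+\,ds=\frac12\uTr(\mu-|H_\Phi|)_+ .
\]
For $\Phi=0$, we have $\lambda_0(s)=(2\pi s/n)^{1/2}$. This gives the value of $\mathcal E_\varrho(0)$ and shows that equality holds above. Since $F_{0,\mu}(E)=F_{0,0}(E)+(\mu-|E|)_+$, we obtain
\[
\mathcal E_\varrho(\Phi)-\mathcal E_\varrho(0)\geq\Omega_{0,\mu}(\Phi).
\]
Theorem \ref{thm:main} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hot}]
Write $F=F_{T,\mu}$, $\psi(s)=F(\sqrt s)$ and $c=\cosh(\mu/T)$. The function $\psi$ is smooth on $[0,\infty)$. With $x=E/T$, we have
\[
\frac1{2T\psi'(E^2)}=\frac{x(\cosh x+c)}{\sinh x}.
\]
For $c=2$, the derivative of the right side is
\[
\frac1{\sinh^2x}\sum_{j\geq1}\frac{4^j-4j}{(2j+1)!}\,x^{2j+1}\geq0 .
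\]
Since $x/\sinh x$ decreases, the right side is also non-decreasing for $c<2$. So $\psi$ is concave.

We apply Klein's inequality $\Tr\psi(Z)\leq\Tr\big(\psi(Z_0)+\psi'(Z_0)(Z-Z_0)\big)$ to $Z=H^R_\Phi(\xi)^2$ and $Z_0=H^R_0(\xi)^2$. The terms linear in $V^R$ anticommute with $\gamma_5$ and have zero trace. By \eqref{eq:bloch},
\[
\mathcal N^R_{T,\mu}\leq\frac1{2\pi}\sum_k|\Phi_k|^2\,[G-W_0]^R_k,\qquad G(e,e')=\frac{\psi'(e^2)+\psi'(e'^2)}2 .
\]
By \eqref{eq:W},
\[
\{G-W_0\}(p)=\frac{F'(|p|)-1}{2|p|}+\frac{F'(|q|)-1}{2|q|}+\frac{2h^2}{|p||q|(|p|+|q|)} .
\]
Each term is integrable, and $\int_0^\infty(F'(r)-1)\,dr=-\theta$. Thus $[G-W_0]_k=\pi|k|/4-\theta$. Letting $R\to\infty$ and using \eqref{eq:ren}, we get the stated inequality. If $\theta<M$, small constant fields have negative energy by \eqref{eq:const}.
\end{proof}

\end{document}
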